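\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defi}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\mi}{\binom{n}{\lfloor n/2\rfloor}}

\begin{document}

\title{Random shattering gives a short proof of the\\ induced forbidden subposet theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Methuku and P\'alv\"olgyi showed that a family of subsets of $[n]$ with no induced copy of a fixed poset $P$ has $O\big(\mi\big)$ members.
We give a short, self-contained proof consisting of two averaging arguments and an induction.
It yields the explicit constant $(h+1)|P|$, where $h$ is the height of $P$, and it bounds the Lubell mass of the family by the same number.
\end{abstract}

\section{Introduction}

How large can a family of subsets of $[n]=\{1,\ldots,n\}$ be if its inclusion order avoids a given finite nonempty poset $P$?
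An \emph{induced copy} of $P$ is a collection of sets $(F_u)_{u\in P}$ such that $F_u\subseteq F_v$ holds exactly when $u\le v$.
A family containing no such collection is \emph{induced $P$-free}.
The purpose of this note is to give a simple proof of the following theorem.

\begin{thm}[Methuku--P\'alv\"olgyi \cite{MP}]\label{main}
To each poset $P$ there corresponds a constant $C$ such that $|\F|\le C\mi$ for every $n$ and every induced $P$-free family $\F\subseteq 2^{[n]}$.
\end{thm}

In fact we prove more. The \emph{height} of $P$ is the number of elements in a longest chain.
The \emph{$2$-dimension} of $P$ is the least $k$ for which $2^{[k]}$ contains an induced copy of $P$.
It is at most $|P|$, since the sets $\{w\in P: w\le u\}$, $u\in P$, form an induced copy.

\begin{thm}\label{lubell}
Let $P$ have height $h$ and $2$-dimension $k$. Every induced $P$-free family $\F\subseteq 2^{[n]}$ satisfies
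\[
\ell(\F):=\sum_{F\in\F}\binom{n}{|F|}^{-1}\le (h+1)k.
\]
\end{thm}

The quantity $\ell(\F)$ is called the \emph{Lubell mass} of $\F$.
As $|\F|\le \ell(\F)\mi$, Theorem \ref{main} follows with $C=(h+1)k\le(h+1)|P|$.

Our method is to regard $\ell(\F)$ as the first entry in a two-parameter array of averages.

\begin{defi}
Fix $\F\subseteq2^{[n]}$. A \emph{triple of type $(a,i,j)$} is a triple $(A,X,Y)$ of pairwise disjoint subsets of $[n]$ with $|A|=a$, $|X|=i$ and $|Y|=j$. It is \emph{full} if
\[
\text{for every } S\subseteq X \text{ there is a } T\subseteq Y \text{ such that } A\cup S\cup T\in\F .
\]
Let $p(a,i,j)$ be the probability that a uniformly random triple of type $(a,i,j)$ is full. For $i,j\ge0$ with $i+j\le n$, put
\[
f(i,j)=\sum_{a=0}^{n-i-j}p(a,i,j).
\]
\end{defi}

The triple $(A,\emptyset,\emptyset)$ is full exactly when $A\in\F$, so $f(0,0)=\ell(\F)$.
We need two facts about $f$. The first holds for every family.

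\begin{lem}\label{step}
If $i+j<n$, then $f(i,j)\le 1+\frac12\big(f(i+1,j)+f(i,j+1)\big)$.
\end{lem}

The poset enters only in the second.

\begin{lem}\label{chain}
Let $P$ have height $h$ and $2$-dimension $k$. If $\F$ is induced $P$-free and $k+j\le n$, then $f(k,j)\le (h-1)j$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{lubell} from the lemmas]
Let $g(i,j)=(h+1)(k-i)+(h-1)j$. We show that $f(i,j)\le g(i,j)$ whenever $i\le k$ and $i+j\le n$, by downward induction on $i+j$.
If $i=k$, this is Lemma \ref{chain}.
If $i<k$ and $i+j=n$, then $f(i,j)=p(0,i,j)\le 1\le g(i,j)$.
Otherwise Lemma \ref{step} and the induction hypothesis give
\[
f(i,j)\le 1+\frac{g(i+1,j)+g(i,j+1)}2=1+g(i,j)+\frac{-(h+1)+(h-1)}{2}=g(i,j).
\]
In particular, $\ell(\F)=f(0,0)\le(h+1)k$.
\end{proof}

The remainder of this section reviews earlier work and the sources of our ideas; none of the results quoted is used in the proof.
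Lemmas \ref{step} and \ref{chain} are proved in Sections \ref{sec:step} and \ref{sec:chain}, and Section \ref{sec:remarks} discusses how sharp the constant is.

\subsection{Forbidden weak subposets}

A \emph{weak copy} of $P$ is a collection of distinct sets $(F_u)_{u\in P}$ for which $u\le v$ implies $F_u\subseteq F_v$.
Sperner \cite{Sperner} showed that an antichain in $2^{[n]}$ has at most $\mi$ members, and Erd\H{o}s \cite{Erdos} that a family with no chain of $t$ sets has at most $(t-1)\mi$ members.
A chain of $|P|$ sets is a weak copy of $P$, so the weak analogue of Theorem \ref{main} is immediate.
Lubell's argument \cite{Lubell} explains these bounds: a random maximal chain meets $\F$ in $\ell(\F)$ sets on average.
This does not settle the induced problem, because an induced $P$-free family may contain arbitrarily long chains.

\subsection{Forbidden induced subposets}

Theorem \ref{main} was conjectured by Katona and by Lu and Milans \cite{LM}.
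Boehnlein and Jiang \cite{BJ} had treated posets whose Hasse diagram is a tree, and Lu and Milans proved the conjecture for series-parallel posets and for posets of height two.

The proof of Methuku and P\'alv\"olgyi \cite{MP} first reduces the problem to one about $0$--$1$ hypermatrices.
It then applies the Klazar--Marcus extension \cite{KM} of the Marcus--Tardos theorem \cite{MT}, which they reprove by a block decomposition, a double induction and the Loomis--Whitney inequality.
M\'eroueh \cite{Meroueh} gave a different proof and showed that even $\ell(\F)$ is bounded in terms of $P$, as Lu and Milans had also conjectured.
He constructs a sequence of nested intervals, using a generalization of the pivots of \cite{LM} and a concentration estimate for hypergraphs.
Thus Theorem \ref{lubell} is an explicit form of M\'eroueh's theorem.

Tomon \cite{Tomon} observed that both proofs give constants that are typically exponential in $|P|$.
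By partitioning $2^{[n]}$ into grids, he obtained $C=|P|^{c_h}$ for large $n$, where $c_h=2^{O(h\log h)}$.
As far as we know, Theorem \ref{lubell} gives the first bound that is polynomial in $|P|$ for all posets.

\subsection{Shattered sets}

A family \emph{shatters} $X$ if every subset of $X$ is the intersection of $X$ with one of its members.
So $(A,X,Y)$ is full when the members of $\F$ between $A$ and $A\cup X\cup Y$ shatter $X$.
Shattering was already used in this problem by Lu and Milans \cite{LM}, for posets of height two, and they also averaged the Lubell mass over subcubes.

Both of our lemmas adapt known arguments.
Lemma \ref{step} is an averaged form of the union and intersection step in the usual inductive proof of the Sauer--Shelah lemma \cite{Sauer,Shelah,VC}.
Lemma \ref{chain} combines Lubell's random chain with the embedding in the Blob Lemma of Axenovich and Walzer \cite{AW}.
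Our contribution is the function $f$, which links the two by recording the number of auxiliary elements, those of $Y$, that are spent in shattering $X$.

\section{Proof of Lemma \ref{step}}\label{sec:step}

Let $(A,X,Y)$ be a triple and let $z\in[n]\setminus(A\cup X\cup Y)$. We write $A+z$ for $A\cup\{z\}$.
\begin{itemize}
\item If at least one of $(A,X,Y)$ and $(A+z,X,Y)$ is full, then $(A,X,Y+z)$ is full.
Indeed, in the first case we keep each set $T$, and in the second we add $z$ to it.
\item If both are full, then $(A,X+z,Y)$ is full as well.
Indeed, given $S\subseteq X+z$, we apply the fullness of $(A,X,Y)$ to $S$ when $z\notin S$, and that of $(A+z,X,Y)$ to $S\setminus\{z\}$ when $z\in S$.
\end{itemize}
Hence there are at least as many full triples among $(A,X+z,Y)$ and $(A,X,Y+z)$ as among $(A,X,Y)$ and $(A+z,X,Y)$.

Put $m=n-i-j$ and let $0\le a<m$. Choose $(A,X,Y)$ uniformly among the triples of type $(a,i,j)$, and then choose $z$ uniformly outside $A\cup X\cup Y$.
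By symmetry, each of the four triples above is uniformly distributed among those of its type. Taking expectations gives
\[
p(a,i,j)+p(a+1,i,j)\le p(a,i+1,j)+p(a,i,j+1).
\]
Summing over $a=0,\ldots,m-1$, we obtain
\[
2f(i,j)-p(0,i,j)-p(m,i,j)\le f(i+1,j)+f(i,j+1).
\]
The two subtracted terms are probabilities, so each is at most $1$, and the lemma follows. \qed

\section{Proof of Lemma \ref{chain}}\label{sec:chain}

Take a uniformly random permutation of $[n]$. Let $X$ be the set of its last $k$ elements and $A_a$ the set of its first $a$ elements.
For $0\le a\le n-k-j$, the triple $(A_a,\,X,\,A_{a+j}\setminus A_a)$ is uniformly distributed among those of type $(a,k,j)$. Call $a$ \emph{good} if this triple is full.
Then $f(k,j)$ is the expected number of good indices, so it suffices to show that no permutation has more than $(h-1)j$ of them.

Suppose that $b_0<b_1<\cdots<b_{(h-1)j}$ are good, and put $a_r=b_{(r-1)j}$ for $1\le r\le h$.
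Then $a_r+j\le a_s$ whenever $r<s$. (If $j=0$, all the $a_r$ equal $b_0$.)

Since $|X|=k$, there is an induced copy $(S_u)_{u\in P}$ of $P$ in $2^X$.
For $u\in P$, let $r(u)\in[h]$ be the number of elements in a longest chain with top element $u$.
As $a_{r(u)}$ is good, there is a set $F_u\in\F$ with
\[
F_u\cap X=S_u\qquad\text{and}\qquad A_{a_{r(u)}}\subseteq F_u\setminus X\subseteq A_{a_{r(u)}+j}.
\]
If $u<v$, then $S_u\subseteq S_v$ and $r(u)<r(v)$. The latter gives
\[
F_u\setminus X\subseteq A_{a_{r(u)}+j}\subseteq A_{a_{r(v)}}\subseteq F_v\setminus X,
\]
so $F_u\subseteq F_v$.
Conversely, if $F_u\subseteq F_v$, then intersecting with $X$ gives $S_u\subseteq S_v$, so $u\le v$.
Thus $(F_u)_{u\in P}$ is an induced copy of $P$ in $\F$, a contradiction. \qed

\section{Concluding Remarks and the Boolean Lattice}\label{sec:remarks}

Let $\Lambda(P)$ be the supremum of $\ell(\F)$ over all $n$ and all induced $P$-free $\F\subseteq2^{[n]}$.
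If $P$ has $2$-dimension $k\ge1$, then the whole of $2^{[k-1]}$ is induced $P$-free and has Lubell mass $k$. Hence
\[
k\le\Lambda(P)\le(h+1)k,
\]
and for posets of bounded height Theorem \ref{lubell} determines $\Lambda(P)$ up to a constant factor.

The factor $h+1$ cannot be replaced by an absolute constant.
Let $R(k)$ be the least $N$ such that every $2$-coloring of $2^{[N]}$ contains a monochromatic induced copy of $2^{[k]}$.
The Lubell masses of the two color classes add up to $N+1$, so $R(k)\le2\Lambda(2^{[k]})$, as in \cite{AW}.
Gajdzica, Hodor and Micek \cite{GHM} recently proved that $R(k)>2^{-13}(k/\ln k)^{3/2}$ for large $k$. Therefore, for large $k$,
\[
2^{-14}\,(k/\ln k)^{3/2}<\Lambda(2^{[k]})\le k(k+2).
\]
An upper bound of $o(k^2)$ here would improve the order of the best known upper bound on $R(k)$.

Finally, Tomon \cite{Tomon} raised the question of whether the constant in Theorem \ref{main} can be taken linear in $|P|$.
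Theorem \ref{lubell} shows that it can for posets of bounded height. For general posets our bound is quadratic, and we leave the question open.

\begin{thebibliography}{99}

\bibitem{AW} M. Axenovich and S. Walzer, Boolean lattices: Ramsey properties and embeddings, \emph{Order} 34 (2017), 287--298.

\bibitem{BJ} E. Boehnlein and T. Jiang, Set families with a forbidden induced subposet, \emph{Combin. Probab. Comput.} 21 (2012), 496--511.

\bibitem{Erdos} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{GHM} K. Gajdzica, J. Hodor and P. Micek, Diagonal Boolean Ramsey numbers are superlinear, arXiv:2611.37436.

\bibitem{KM} M. Klazar and A. Marcus, Extensions of the linear bound in the F\"uredi--Hajnal conjecture, \emph{Adv. in Appl. Math.} 38 (2007), 258--266.

\bibitem{LM} L. Lu and K. G. Milans, Set families with forbidden subposets, \emph{J. Combin. Theory Ser. A} 136 (2015), 126--142.

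\bibitem{Lubell} D. Lubell, A short proof of Sperner's lemma, \emph{J. Combin. Theory} 1 (1966), 299.

\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{Meroueh} A. M\'eroueh, Lubell mass and induced partially ordered sets, arXiv:1506.07056.

\bibitem{MP} A. Methuku and D. P\'alv\"olgyi, Forbidden hypermatrices imply general bounds on induced forbidden subposet problems, \emph{Combin. Probab. Comput.} 26 (2017), 593--602.

\bibitem{Sauer} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Shelah} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} 41 (1972), 247--261.

\bibitem{Sperner} E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, \emph{Math. Z.} 27 (1928), 544--548.

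\bibitem{Tomon} I. Tomon, Forbidden induced subposets of given height, arXiv:1708.07711.

\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, \emph{Theory Probab. Appl.} 16 (1971), 264--280.

\end{thebibliography}

\end{document}
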